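\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname} \nc{\ol}{\overline}
\nc{\BA}{{\mathbb A}} \nc{\BB}{{\mathbb B}} \nc{\BC}{{\mathbb C}} \nc{\BG}{{\mathbb G}}
\nc{\BL}{{\mathbb L}} \nc{\BP}{{\mathbb P}} \nc{\BT}{{\mathbb T}} \nc{\BV}{{\mathbb V}}
\nc{\BZ}{{\mathbb Z}}
\nc{\CA}{{\mathcal A}} \nc{\CC}{{\mathcal C}} \nc{\CalD}{{\mathcal D}} \nc{\CE}{{\mathcal E}}
\nc{\CF}{{\mathcal F}} \nc{\CH}{{\mathcal H}} \nc{\CK}{{\mathcal K}} \nc{\CL}{{\mathcal L}}
\nc{\CN}{{\mathcal N}} \nc{\CO}{{\mathcal O}} \nc{\CP}{{\mathcal P}} \nc{\CR}{{\mathcal R}}
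\nc{\CS}{{\mathcal S}} \nc{\CV}{{\mathcal V}} \nc{\CW}{{\mathcal W}} \nc{\CX}{{\mathcal X}}
\nc{\CY}{{\mathcal Y}} \nc{\CZ}{{\mathcal Z}}
\nc{\fb}{{\mathfrak b}} \nc{\fe}{{\mathfrak e}} \nc{\fg}{{\mathfrak g}} \nc{\fh}{{\mathfrak h}}
\nc{\fm}{{\mathfrak m}} \nc{\fn}{{\mathfrak n}} \nc{\fu}{{\mathfrak u}}
\nc{\sB}{{\mathsf B}} \nc{\sG}{{\mathsf G}} \nc{\sH}{{\mathsf H}} \nc{\sL}{{\mathsf L}}
\nc{\sM}{{\mathsf M}} \nc{\sP}{{\mathsf P}} \nc{\sT}{{\mathsf T}}
\nc{\Bun}{{\on{Bun}}} \nc{\Pic}{{\on{Pic}}} \nc{\cPic}{{\mathcal{P}ic}}
\nc{\Aut}{\on{Aut}} \nc{\AJ}{{\on{AJ}}} \nc{\Hilb}{{\on{Hilb}}} \nc{\Gr}{{\on{Gr}}}
\nc{\Ind}{{\on{Ind}}} \nc{\rk}{\on{rk}} \nc{\SL}{{\on{SL}}} \nc{\Cl}{{\mathsf{Cl}}}
\nc{\ad}{{\on{ad}}} \nc{\Cox}{{\on{Cox}}} \nc{\sm}{{\on{sm}}} \nc{\der}{{\on{der}}}
\nc{\oZ}{{\mathring Z}} \nc{\oS}{{\mathring S}} \nc{\oM}{{\mathring M}} \nc{\oN}{{\mathring{\CN}}}

\begin{document}

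\title{Elliptic slices and Feigin-Odesskii moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the elliptic Coulomb branch of a framed Dynkin quiver of any type, with its symplectic
form and before any reduction, with a moduli space of bundles on an elliptic curve. We deduce the
derived symplectomorphism expected by Finkelberg, Matviichuk and Polishchuk, and extend their
description of the Feigin-Odesskii form to all $G$-bundles and all parabolic subgroups.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Elliptic zastava: general overview}
Fix an elliptic curve $E$, a simply connected almost simple complex group $G$ with opposite Borel
subgroups $B,B_-$ and torus $T=B\cap B_-$, and a nonnegative combination $\alpha=\sum a_i\alpha_i$
of simple coroots. M.~Finkelberg, M.~Matviichuk and A.~Polishchuk~\cite{fmp} compare three spaces.
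The {\em open zastava} $\oZ^\alpha_\CK$ classifies $G$-bundles with generically transversal $B$- and
$B_-$-structures, the second of which induces a given $T$-bundle $\CK$. The {\em Coulomb zastava}
${}^C\!\oZ^\alpha_\kappa$ is the elliptic Coulomb branch of the unframed Dynkin quiver, twisted by line
bundles $\kappa=(\kappa_i)$. The {\em Feigin-Odesskii moduli spaces} are the symplectic leaves of the
Poisson stack $\Bun_B$ of~\cite{fo}.

For simply laced $G$ and $\deg\CK=0$, they prove that the first two spaces become isomorphic after a
reduction by the torus~\cite[Theorem 5.2.1]{fmp}. Suppose also that $\CK$ is regular, i.e.\ no root
takes it to the trivial line bundle. Then the reduction is open in a Feigin-Odesskii moduli space, and
the symplectic forms agree on the smooth locus~\cite[Theorem 6.4.1]{fmp}. The reductions are naturally
derived stacks, and a derived symplectomorphism is left open in~\cite[Remark 6.4.2]{fmp}.

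Since then A.~Kalmykov~\cite{ka} has computed the Feigin-Odesskii bracket in coordinates for
non simply laced $G$, on a generic locus and for regular $\CK$ of degree zero. B.~Webster~\cite{we} has
constructed elliptic Coulomb branches in general by means of blowups. What has been missing is an
elliptic counterpart of the theorem of~\cite{bfn2,nw}, which realizes the {\em unreduced} rational
Coulomb branch, with any framing, as a moduli space of bundles: a generalized slice. The obvious candidate
fails already for $\SL(2)$, where $\oZ^\alpha_\CK$ differs from the Coulomb branch and has no natural
Poisson structure~\cite[\S\S1.4,1.5]{fmp}.

\subsection{Elliptic slices}
The remedy is to change the boundary condition. A pair of Borel structures induces a pair of
$T$-bundles $(\CK,\CL)$. Fixing $\CK$ is not a Lagrangian condition on this pair. We require instead
that $(\CK,\CL)$ lie in a translate of {\em the graph of a Coxeter element}. The translates are labelled
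by collections of line bundles $\kappa$, and the Coxeter element corresponds to the orientation of the
quiver. The framing is a collection $N=(N_i)$ of effective divisors, at which we allow a Hecke
modification between the two Borel structures. This defines the {\em Coxeter slice}
$\ol W{}^\Cox_\kappa$, see Definition~\ref{slices}. Fixing $\CK$ gives a space $\ol W_\CK$, equal to
$\oZ^\alpha_\CK$ for $N=0$.

The elliptic Coulomb branch $X_\kappa$ has \'etale rational coordinates $w_{i,r}\in E$,
$z_{i,r}\in\kappa_i|_{w_{i,r}}$, $1\le r\le a_i$, and a form
\begin{equation}\label{Omega}
\Omega=\sum_{i,r}d_i\,\frac{dz_{i,r}}{z_{i,r}}\wedge dw_{i,r},
\end{equation}
where $d_i\in\{1,2,3\}$ is the square length of $\alpha_i$ divided by that of a short coroot.

\subsection{Main results}
The following statements hold for $G$ of any type.

\medskip

A. For any $N$ and $\kappa$ there is an isomorphism $\ol W{}^\Cox_\kappa\simeq X_\kappa$
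(Theorem~\ref{iso}). The smooth locus of the Coxeter slice carries a symplectic form of
Feigin-Odesskii type, and this form equals $\Omega$ (Theorem~\ref{sympl}).

\medskip

B. For any $N$ and any $\CK$, regular or not and of any degree, the reductions of $\ol W_\CK$ and of the
appropriate $X_\kappa$ are isomorphic as derived stacks. On the reductions of their smooth loci (that is,
everywhere if $N=0$) this is a derived symplectomorphism (Theorem~\ref{reduction}).
This proves the expectation of~\cite[Remark 6.4.2]{fmp}, see Corollary~\ref{regular}(b). The centre of
$G$ has to be factored out here, see Remark~\ref{gerbe}.

\medskip

C. For {\em any} parabolic subgroup, {\em any} $G$-bundle and {\em any} bundle for the Levi quotient, the
Feigin-Odesskii form is, locally in the smooth topology, the pullback of the reduction of $\Omega$
(Theorem~\ref{FO}). The comparison uses auxiliary Borel structures on the two bundles. It is an open
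embedding, up to a finite cover and the centre, when these structures are rigid. A bundle has a rigid
Borel structure if and only if its automorphism group has the least dimension in its Harder-Narasimhan
stratum (Proposition~\ref{rigid}).

\medskip

As in~\cite{we}, the Coulomb branch is defined by a geometric construction that returns the branch
of~\cite{bfn1,nw} when $E$ is replaced by $\BA^1$. We make no statement about elliptic Borel-Moore
homology.

\subsection{The method}
The Bruhat cells below a Coxeter element form an open substack of $B_-\backslash G/B$ that is
essentially a product of rank one stacks. A Coxeter element and its inverse thus give two charts of the
slice. They turn out to be the two copies of the pure gauge theory in C.~Teleman's gluing construction of
Coulomb branches~\cite{te}, see also~\cite{gw,we}. The charts are elliptic versions of the multiplication
of slices~\cite{bfn2,kp}. The symplectic forms come by transgression from finite-dimensional stacks on
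which isotropic structures are unique. So their comparison reduces to one residue in rank one, and no
rank two computation is needed.

\section{Elliptic slices}

\subsection{A group $G$ and a torus $\BT$}
Our notation follows~\cite{fmp}: $\alpha_i$, $\alpha^\vee_i$, $\omega^\vee_i$, $i\in I$, are the simple
coroots, simple roots and fundamental weights, and $U,U_-$ are the unipotent radicals of $B,B_-$. We
number $I=\{1,\ldots,n\}$ and direct each edge of the Dynkin diagram towards its smaller end; every
orientation arises in this way. For $i\ne j$ put $m_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$.
Let $\sigma_i$ be the simple reflections, $G_i\simeq\SL(2)$ the corresponding subgroups,
$f_i\in\on{Lie}G_i$ the lowering operators, and $v_i\in V_i$ highest vectors of the fundamental
representations. Let $Z$ be the centre of $G$. The simple roots identify $T^\ad=T/Z$ with $\BG_m^I$.
Let $q$ be the invariant quadratic form on $\fg$ with $q(\alpha_i)=d_i$.

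Put $\BT=(T\times T)/Z$. For $(k,l)\in T\times T$ we set
\begin{equation}\label{chain}
\delta_i=\omega_i^\vee(kl^{-1}),\qquad k_i=k\prod_{j\le i}\alpha_j(\delta_j)^{-1},\qquad
\chi_i=\delta_i\,\alpha_i^\vee(k_{i-1})^{-1},
\end{equation}
so that $k_0=k$, $k_n=l$. Both $(\delta,k)\colon\BT\to\BG_m^I\times T^\ad$ and
$(\delta,\chi)\colon\BT\to\BG_m^I\times\BG_m^I$ are isomorphisms. Thus a $\BT$-bundle is a
collection of line bundles $\CalD=(\CalD_i)$ together with either a $T^\ad$-bundle $\CK$ or a collection
of line bundles $\kappa=(\kappa_i)$, where
\begin{equation}\label{kappa}
\kappa_i=\CK^{-\alpha_i^\vee}\otimes\CalD_i\otimes\bigotimes_{j<i}\CalD_j^{-m_{ij}}.
\end{equation}
We have $\chi_i=1$ iff $k_i=\sigma_i(k_{i-1})$. Hence the kernel of $\chi$ is the image of the graph of
the Coxeter element $\sigma_n\cdots\sigma_1$. On the Lie algebra,
$q(k_i)-q(k_{i-1})=d_i\delta_i(\delta_i-\alpha_i^\vee(k_{i-1}))$, and so
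\begin{equation}\label{quadratic}
q(l)-q(k)=\sum_id_i\delta_i\chi_i\quad\text{on }\on{Lie}\BT.
\end{equation}

We fix a nonzero differential $dw$ on $E$ and put $E^\alpha=\prod E^{(a_i)}$. The Picard stack of $E$ is
$\cPic$, and the Picard scheme is $\Pic$. For a bundle $\CF$ we write $[\CF]$ for the stacky point
$\on{pt}/\Aut\CF$.

\subsection{The Vinberg monoid}
For $p\in\BA^I$ let $\fe(p)\in\BA^I\times\prod\on{End}V_i$ be the point over $p$ that acts on the weight
space $V_i(\omega_i^\vee-\sum c_j\alpha_j^\vee)$ by $\prod p_j^{c_j}$. The Vinberg monoid $\BV$ is the
closure of $G\cdot\fe(T^\ad)$. For $\gamma=(p,(\gamma_i))\in\BV$ we write
\[\gamma_iv_i=Q_i(\gamma)v_i+R_i(\gamma)f_iv_i+\text{terms of lower weight}.\]
We use two standard facts, see~\cite{vi} and~\cite[\S2]{chi}.

\smallskip

(V1) The map $(g,p,g')\mapsto g\fe(p)g'$ is a smooth surjection of $G\times\BA^I\times G$ onto
$\BV^0=\{\gamma_i\ne0\text{ for all }i\}$.

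(V2) The map $(u_-,t,p,u)\mapsto u_-t\fe(p)u$ is an isomorphism of $U_-\times T\times\BA^I\times U$
onto the {\em big cell} $\{Q_i\ne0\text{ for all }i\}$.

\smallskip

The group $\BB=((B_-\times B)/Z)\rtimes T^\ad$ acts on $\BV$ by $\gamma\mapsto b_-\gamma\fe(\tau)b^{-1}$.
Its reductive quotient is $\BT\times T^\ad$. The function $Q_i$ is semi-invariant of weight $\delta_i$,
and $R_i$ is semi-invariant modulo $Q_i$ of weight $\delta_i\alpha_i^\vee(k)^{-1}$.

\subsection{Elliptic slices}
Fix effective divisors $N_i\subset E$, $i\in I$, and denote the canonical section of $\CO(N_i)$ by
$p_i$. These sections define a map $E\to[\BA^I/T^\ad]$. Let $\ol\CS\supset\CS$ be the pullbacks to $E$ of
$[\BV/\BB]\supset[\BV^0/\BB]$. They map to $B\BT$. Away from the support of $N$ both coincide with
$\CS_0\times E$, where
\[\CS_0=\big[G/((B_-\times B)/Z)\big]=B_-^\ad\backslash G^\ad/B^\ad.\]
A section of $\ol\CS\to E$ determines a $\BT$-bundle and sections $Q_i$ of $\CalD_i$.

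\begin{defn}\label{slices}
\textup{(1)} The {\em universal slice} $\ol\CW$ is the stack of those sections of $\ol\CS\to E$ for which
each $Q_i$ vanishes on a divisor $D_i$ of degree $a_i$, taken with the reduced structure. The sections of
$\CS$ form an open substack $\CW$.

\textup{(2)} The {\em factorization} morphism $\pi\colon\ol\CW\to\CP:=\cPic^I\times E^\alpha$ takes a
section to $(\kappa,D)$. Its composition with the Abel-Jacobi map of $E^\alpha$ is denoted
$\AJ\colon\ol\CW\to A:=\prod\Pic^{a_i}E$.

\textup{(3)} The {\em Coxeter slice} $\ol W{}^\Cox_\kappa$ is the fiber of $\ol\CW$ over
$\kappa\in\cPic^I$, and the {\em elliptic slice} $\ol W_\CK$ is the fiber over $\CK\in\Bun_{T^\ad}$.
The corresponding fibers of $\CW$ are $W^\Cox_\kappa$ and $W_\CK$.
\end{defn}

If $N=0$ and $\CK$ comes from a $T$-bundle, then $\ol W_\CK=W_\CK=\oZ^\alpha_\CK$, because
$B_-\backslash G/B=\CS_0\times_{BT^\ad}BT$.

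For $x\in E$ let $\lambda_x$ be the coweight of $G^\ad$ with
$\langle\lambda_x,\alpha_i^\vee\rangle=\on{mult}_xN_i$. If we replace $B_-\times B$ by $G\times G$ in
the definition of $\ol\CS$, the reduced stack of sections is the Hecke stack of pairs of
$G^\ad$-bundles $\CF,\CF'$ identified off $N$, with relative position at most $\lambda_x$ at each $x$.
This is the usual description of Schubert varieties by arcs in $\BV$, cf.~\cite[\S2]{chi}. The Hecke
stack is fibered over $\Bun_{G^\ad}$ with fiber $\ol\Gr=\prod_x\ol\Gr{}^{\lambda_x}$, and $\BV^0$
corresponds to the open orbit. So a point of $\ol\CW$ is a Hecke modification with a $B$-structure on
$\CF$ and a generically transversal $B_-$-structure on $\CF'$, just as in the symmetric definition of
generalized slices in~\cite[\S2]{bfn2}.

\begin{lem}\label{smooth}
\textup{(a)} The stack $\CW$ is smooth and has trivial derived structure. For $x\ne x'$ the evaluation
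maps $\CW\to\CS_x$ and $\CW\to\CS_x\times\CS_{x'}$ are smooth.

\textup{(b)} The stack $\ol\CW$ is normal, and $\CW$ is its smooth locus.
\end{lem}

\begin{proof}
(a) By (V1), $\CS$ is smooth over $E$. Let $\Theta$ be the pullback of its relative tangent complex by a
section belonging to $\CW$. It lives in degrees $-1,0$. By (V2) the big cell in $\CS$ is
$BT^\ad\times E$, so the degree zero cohomology sheaf of $\Theta$ is torsion. Hence
$H^1(E,\Theta(-C))=0$ for every divisor $C$. We apply this to $C=0,\ x,\ x+x'$.

(b) The argument is parallel to the one for rational slices in~\cite{zh}. Let $C$ be a sufficiently
large divisor with the same support as $N$. Trivializing $\CF$ on $C$, we get a smooth cover
$\Bun_{G^\ad,C}\times\ol\Gr$ of the Hecke stack. For a fixed point of $\ol\Gr$, the map
$\Bun_{G^\ad,C}\to\Bun_{G^\ad}^2$ is transversal to $\Bun_{B^\ad}\times\Bun_{B_-^\ad}$ at every
generically transversal pair. Indeed, the map of sheaves
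$\fg_\CF(-C)\to(\fg/\fb)_\CF\oplus(\fg/\fb_-)_{\CF'}$ is generically surjective, and hence surjective on
$H^1$. Thus a smooth cover of $\ol\CW$ is smooth over $\ol\Gr$. Finally, $\ol\Gr$ is normal, and its smooth
locus is the open orbit~\cite{mov}.
\end{proof}

\section{Elliptic Coulomb branches}

\subsection{Rank one and Hilbert schemes}\label{hilb}
Let $\Sigma$ be the quotient of the space $\BA^2\smallsetminus0$ of columns $(s,t)$ by the group of
invertible matrices $\left(\begin{smallmatrix}\delta&0\\ *&\chi\end{smallmatrix}\right)$. A map to
$\Sigma$ is an extension of line bundles $0\to\kappa\to\CE\to\CalD\to0$ with a nowhere vanishing section
$v$ of $\CE$; here $s$ is the image of $v$ in $\CalD$.

Consider a family of maps $E\to\Sigma$ in which $s$ cuts out a relative divisor $D$. The pairs
$(\CE,v)$ lifting $s$ have no automorphisms and are classified by
$z=v|_D\in\on{Ext}^1(\CO(D)/\CO,\kappa)=H^0(\kappa|_D)$. The section $v$ has no zeros iff $z$ is
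invertible. So such a map is the same as a triple $(\kappa,D,z)$, where $z$ is a trivialization of
$\kappa|_D$. For fixed $\kappa$ and $\deg D=a$ we obtain the transversal Hilbert scheme
$\Hilb^a_{\on{tr}}(\oS_\kappa)$ of~\cite[\S2.3]{fmp}, where $\oS_\kappa$ is the complement of the zero
section in $\kappa$.

\subsection{Gluing}\label{gluing}
For $(\kappa,D)\in\CP$ let $s_i$ be the canonical section of $\CO(D_i)$, and put
\[\kappa_i^-=\kappa_i\Big(\sum_{j<i}m_{ij}D_j-\sum_{j>i}m_{ij}D_j-N_i\Big).\]
Let $\CH^+\to\CP$ classify trivializations $z_i$ of all $\kappa_i|_{D_i}$, and let $\CH^-\to\CP$
classify trivializations $z_i^-$ of all $\kappa^-_i|_{D_i}$. Both are smooth and affine over $\CP$, say
$\CH^\pm=\on{Spec}_\CP\CA^\pm$. Let $\CP^\circ\subset\CP$ be the locus where the $D_i$ are disjoint from
each other and from $N$. Over $\CP^\circ$ we identify $\CH^+$ with $\CH^-$ by the equations
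\begin{equation}\label{glue}
z_i\prod_{j<i}s_j^{m_{ij}}=z_i^-\,p_i\prod_{j>i}s_j^{m_{ij}}\quad\text{on }D_i.
\end{equation}

\begin{defn}
The {\em universal Coulomb branch} is $\CX=\on{Spec}_\CP(\CA^+\cap\CA^-)$, the intersection being taken in
the functions defined over $\CP^\circ$. The {\em elliptic Coulomb branch} $X_\kappa$ is its fiber over
$\kappa$. The torus $T^\ad=\BG_m^I=\Aut\kappa$ acts on $X_\kappa$ by rescaling the $z_i$.
\end{defn}

The coordinates in~(\ref{Omega}) are the points $w_{i,r}$ of $D_i$ and the values $z_{i,r}=z_i(w_{i,r})$.

The construction involves $\kappa_i$ only through $\kappa_i|_{D_i}$, and this line bundle is trivial locally
on $\CP$. Hence, for any scheme $S$ and any map $S\times E^\alpha\to\CP$ over $E^\alpha$, the pullback of
$\CX$ is locally isomorphic to $S\times X_{\on{triv}}$. In particular, the projections
$\CX\to\cPic^I$ and $\CX\to\Bun_{T^\ad}$ (see~(\ref{kappa})) are flat, and they are smooth exactly on the
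smooth locus of $\CX$. Also, $X_\kappa$ can be defined by the same intersection over $E^\alpha$.

\subsection{Comparison with other definitions}
Since $\CA^\pm$ are flat, $\CA^+\cap\CA^-$ is the intersection of its localizations at the prime divisors
of $E^\alpha$. It differs from $\CA^+$ only along the divisors $w_{i,r}=w_{j,s}$, $j<i$, and
$p_i(w_{i,r})=0$. By~(\ref{glue}), at their generic points it is spanned \'etale locally by the monomials
\begin{equation}\label{monomials}
(w_{i,r}-w_{j,s})^{\max(0,\,m_{ij}c_{i,r}-m_{ji}c_{j,s})}z^c,\quad\text{resp.}\quad
p_i(w_{i,r})^{\max(0,-c_{i,r})}z^c,
\end{equation}
where $c=(c_{i,r})$ runs over integer vectors. These are the localizations of the Coulomb branch
algebra of a framed quiver with symmetrizers, see~\cite[\S\S4,5]{bfn1} and~\cite[\S3(i)]{nw}. The points
of $N_i$ are the masses. This explains the name.

\begin{lem}\label{same}
If $G$ is simply laced and $N=0$, then $X_\kappa$ is the Coulomb open zastava ${}^C\!\oZ^\alpha_\kappa$
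of~\cite[Definition 3.5.1]{fmp}, and $\Omega$ is the form of~\cite[\S5.1]{fmp}.
\end{lem}

\begin{proof}
Both schemes are affine over $E^\alpha$. Away from all the diagonals both are the quotient of
$\prod\oS_{\kappa_i}^{a_i}$ by the product of symmetric groups, with the same form. Locally over
$E^\alpha$ the scheme ${}^C\!\oZ^\alpha_\kappa$ is isomorphic to the rational open
zastava~\cite[proof of Proposition 5.1.1]{fmp}, so it is flat over $E^\alpha$. Hence it is enough to
compare the two algebras at the generic points of the diagonals, and by factorization we may assume
$\sum a_i=2$. For $\alpha=2\alpha_i$ both give the transversal Hilbert scheme~\cite[\S3.6]{fmp}. For
nonadjacent vertices both give a product. For $\alpha=\alpha_i+\alpha_j$ with $i\to j$, the
algebra~(\ref{monomials}) is generated by $y_i=(w_i-w_j)z_i$, $y_j=z_j$ and
$y_{ij}^{\pm1}=(z_iz_j)^{\pm1}$. These are the coordinates of~\cite[\S3.7]{fmp}.
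\end{proof}

\section{Coxeter charts}

\subsection{Slices are Coulomb branches}

\begin{thm}\label{iso}
There is an isomorphism $\ol\CW\simeq\CX$ over $\CP$. In particular,
$\ol W{}^\Cox_\kappa\simeq X_\kappa$ is a normal variety, and $W^\Cox_\kappa$ is its smooth locus
$X_\kappa^\sm$.
\end{thm}

We first construct two open substacks of $\CS$; the proof is completed in~\S\ref{proof iso}.

\subsection{The cells below a Coxeter element}
For $g_i\in G_i$ write $g_iv_i=s_iv_i+t_if_iv_i$. This identifies $G_i/(G_i\cap U)$ with
$\BA^2\smallsetminus0$.

\begin{prop}\label{coxeter}
The multiplication map $(g_1,\ldots,g_n)\mapsto g_1\cdots g_n$ induces an open embedding
$\Sigma^I\hookrightarrow\CS_0$ over $B\BT$. Its image consists of the cells $B_-\sigma B$ for which
$\sigma$ is a subword of $\sigma_1\cdots\sigma_n$. We have
\begin{equation}\label{QR}
Q_i(g_1\cdots g_n)=s_i,\qquad R_i(g_1\cdots g_n)=t_i\prod_{j<i}s_j^{m_{ij}}.
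\end{equation}
\end{prop}

\begin{proof}
For $J\subset I$ let $L_J\supset T$ be the Levi subgroup, with Borel subgroups $B_J$ and $B_J^-$. The
stack $\CR_J=B_J^-\backslash L_J/B_J$ has a left and a right map to $BT$. Let $J,J'$ be disjoint. Let
$P^-\supset B^-_{J\cup J'}$ and $P\supset B_{J\cup J'}$ be the parabolic subgroups of $L_{J\cup J'}$
with Levi factors $L_J$ and $L_{J'}$. The product $P^-P$ is open in $L_{J\cup J'}$, and it is the quotient
of $P^-\times P$ by
\[P^-\cap P=B_J\times_TB^-_{J'}.\]
This group acts on $B^-_{J\cup J'}\backslash P^-=B^-_J\backslash L_J$ through its first factor, and on
$P/B_{J\cup J'}=L_{J'}/B_{J'}$ through its second factor. So multiplication gives an open embedding
$\CR_J\times_{BT}\CR_{J'}\hookrightarrow\CR_{J\cup J'}$ over $BT\times BT$. By induction,
$\CR_{\{1\}}\times_{BT}\cdots\times_{BT}\CR_{\{n\}}$ is open in $B_-\backslash G/B$.

The stack $\CR_{\{i\}}$ is the quotient of $G_i$ by $G_i\cap U_-$ on the left, by $G_i\cap U$ on the right,
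and by the torus of pairs $(k_{i-1},k_i)$ with $k_{i-1}k_i^{-1}\in\alpha_i(\BG_m)$. Such a pair acts by
$g_i\mapsto k_{i-1}g_ik_i^{-1}$. In the fiber product the pairs form a chain $(k_0,\ldots,k_n)$, which is
determined by its ends as in~(\ref{chain}). The chain multiplies $s_i$ by $\delta_i$ and $t_i$ by
$\chi_i$, while $G_i\cap U_-$ adds multiples of $s_i$ to $t_i$. Hence the fiber product is
$\Sigma^I\times_{B\BT}B(T\times T)$. Dividing the acting groups by $Z$, we get the desired embedding.
The points of $\Sigma^I$ are represented by taking each $g_i$ to be $1$ or a lift of $\sigma_i$. This
gives the image.

Finally, $g_jv_i=v_i$ for $j\ne i$, so $g_1\cdots g_nv_i=s_iv_i+t_i\,g_1\cdots g_{i-1}f_iv_i$. For $j<i$
the vector $f_iv_i$ is a highest vector of weight $m_{ij}$ for $G_j$. This implies~(\ref{QR}).
\end{proof}

\subsection{Two charts}\label{charts}
Let $\BV^+\subset\BV^0$ be the union of the left $G$-translates of the big cell. By (V2), the map
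$\gamma\mapsto((\gamma_iv_i),p)$ makes $\BV^+$ a $U$-torsor over $G/U\times\BA^I$. It takes $g\fe(p)$ to
$(gU,p)$, and $\tau\in T^\ad\subset\BB$ acts on the base through $\BA^I$ only. So $\BV^+$ defines an open
embedding $\CS_0\times E\hookrightarrow\CS$ over $B\BT\times E$. Let $\CS^+\subset\CS$ be the image of
$\Sigma^I\times E$. Note that $R_i(g\fe(p))=R_i(g)$.

Similarly, the union $\BV^-$ of the right translates of the big cell is a $U_-$-torsor over
$\BA^I\times U_-\backslash G$, with $\fe(p)g\mapsto(p,U_-g)$. Now
$\fe(p)g\fe(\tau)=\fe(p\tau)\cdot\tau g\tau^{-1}$. So we get a second open embedding
$\CS_0\times E\hookrightarrow\CS$, and the line bundle $\CK^{-\alpha_i^\vee}$ of the source is
$\CK^{-\alpha_i^\vee}(-N_i)$ in terms of the target. We apply Proposition~\ref{coxeter} to the {\em reverse}
order on $I$, and let $\CS^-\subset\CS$ be the image of $\Sigma^I\times E$. By~(\ref{kappa}), the line
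bundles of the $i$-th factor $\Sigma$ are $\CalD_i$ and
\[\CK^{-\alpha_i^\vee}(-N_i)\otimes\CalD_i\otimes\bigotimes_{j>i}\CalD_j^{-m_{ij}}=\kappa_i^-.\]
Note that $R_i(\fe(p)g)=p_iR_i(g)$.

\begin{lem}\label{codim}
The complements of $\CS^+$ and of $\CS^-$ in $\CS$ have codimension at least $2$. The complement of
$\CS^+\cup\CS^-$ has codimension at least $3$.
\end{lem}

\begin{proof}
Away from $N$ this holds because the cell $B_-\sigma B$ has codimension $\ell(\sigma)$. Indeed, the
elements of length at most one occur in both charts, and each $\sigma_i\sigma_j$ occurs in at least one.

A fiber over a point of $N$ is a divisor in $\CS$. It is a quotient of the $G\times G$-orbit $\BV^0_p$, so
both charts are dense in it. We must show that their union has complement of codimension at least 2 in
this fiber. The complement of $\CS^\pm$ in $\BV^\pm_p$ has codimension at least 2, again by the Bruhat
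decomposition. The complement of $\BV^+_p$ is stable under left translations, and that of $\BV^-_p$ under
right translations. A prime divisor contained in both would be stable under $G\times G$, which is
impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{iso}}\label{proof iso}
The sections lying in $\CS^\pm$ form an open substack of $\CW$. By~\S\S\ref{hilb},\ref{charts} it is
isomorphic to $\CH^\pm$ over $\CP$.

A section that belongs to neither $\CH^+$ nor $\CH^-$ leaves $\CS^+$ at a point $x$ and leaves $\CS^-$ at a
point $x'$. By Lemmas~\ref{smooth}(a) and~\ref{codim}, the sections with $x=x'$ have codimension at least
$3-1$ in $\CW$, and those with $x\ne x'$ have codimension at least $2+2-2$. So, by Lemma~\ref{smooth}(b),
$\CH^+\cup\CH^-$ has complement of codimension at least 2 in the normal stack $\ol\CW$.

Consider a section lying over $\CP^\circ$. At the points of $N$ it takes values in the big cell. At any
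other point at most one $Q_i$ vanishes, so the value lies in a cell of length at most one. Hence
$\CH^+=\CH^-=\ol\CW$ over $\CP^\circ$. The function $R_i$ defines a section of
$\CK^{-\alpha_i^\vee}(D_i)|_{D_i}$. Computing it in the two charts by~(\ref{QR}), we obtain the two sides
of~(\ref{glue}). Therefore
\[\pi_*\CO_{\ol\CW}=\pi_*\CO_{\CH^+\cup\CH^-}=\CA^+\cap\CA^-.\]

It remains to prove that $\pi$ is affine. Let $S\to\CP$ be smooth, with $S$ affine and so small that the
$\BT\times T^\ad$-bundle on $S\times E$ is trivial near $D=\sum D_i$. Put $Y=\ol\CW\times_\CP S$. A point
of $Y$ is a torsor under the twisted form of $U_-\times U$, together with a section of the associated
$\BV$-bundle having prescribed $Q_i$ and $p_i$. By (V2), away from $D$ such a section is the same as a
trivialization of the torsor. Its regularity along $D$ is a closed condition. So $Y$ is a closed
subfunctor of the Beilinson-Drinfeld Grassmannian of $U_-\times U$ along $D$. As the group is unipotent,
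this Grassmannian is an increasing union of affine closed subschemes. One of them contains the
quasi-compact dense open subset $\CH^+\times_\CP S$ of $Y$. It then contains $Y$, since $Y$ is reduced.
Thus $Y$ is affine, and $\ol\CW\simeq\CX$.

The assertions about the fibers follow from Lemma~\ref{smooth}(b) and the last paragraph
of~\S\ref{gluing}. \hfill$\Box$

\section{Symplectic structures}

\subsection{Uniqueness of isotropic structures}
Let $\CY\to S$ be a smooth Artin stack, where $S$ is a point or an open subset of $E$. According
to~\cite{ptvv}, the closed relative 2-forms of degree $d$ form a space $\Cl^d(\CY/S)$ with homotopy
groups $\pi_j=H^{d+2-j}(F^2)$. Here the complex $F^2$ has a complete filtration with graded pieces
$R\Gamma(\CY,\Lambda^r\BL_{\CY/S})[-r]$, $r\ge2$. An isotropic structure on a map is a null-homotopy of the
pulled back form. Two null-homotopies of a form of degree $d$ differ by a form of degree $d-1$. This is how
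a Lagrangian intersection gets its symplectic form.

We call $\CY/S$ {\em pure} if $H^j(\CY,\Lambda^r\BL_{\CY/S})=0$ for $j<r$, and the same holds over all open
subsets of $S$. This condition is local on $S$. For classifying stacks the next lemma is well known,
cf.~\cite{ptvv,saf2}.

\begin{lem}\label{pure}
\textup{(a)} If $\CY/S$ is pure, then $\Cl^1(\CY/S)$ is contractible, and $\Cl^2(\CY/S)$ is the discrete set
$H^2(\CY,\Lambda^2\BL_{\CY/S})$. In particular, a null-homotopy of a closed $2$-form of degree $1$ or $2$ is
unique up to a contractible choice.

\textup{(b)} Let a smooth affine group scheme $\Gamma$ over $S$ act on $F\times S$, where $F$ is a flag
variety or a point. Then $[(F\times S)/\Gamma]$ is pure. The stack $[\BA^1/\BG_m]$ is also pure.
\end{lem}

\begin{proof}
(a) The $r$-th graded piece of $F^2$ lives in degrees $\ge2r$. So $H^j(F^2)=0$ for $j<4$, and
$H^4(F^2)=H^2(\Lambda^2\BL)$.

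(b) The complex $\Lambda^r\BL$ is filtered by
$\Omega_F^{r-j}\otimes\on{Sym}^j(\on{Lie}\Gamma)^*[-j]$. The cohomology of $\Omega^{r-j}_F$ is concentrated
in degree $r-j$. So the direct image of $\Lambda^r\BL$ to $B\Gamma$ is concentrated in degree $r$. On
$[\BA^1/\BG_m]$ the complex $\Lambda^r\BL$, $r\geq1$, is $\Omega^1\to\CO$ in degrees $r-1,r$, and $\BA^1$ has
no nonzero invariant 1-forms.
\end{proof}

In particular, $B_-\backslash G/B$, $\Sigma$ and $\Sigma^I$ are pure: $\Sigma$ is a quotient of $\BP^1$.

\subsection{The Feigin-Odesskii form of a slice}\label{form}
The quadratic form~(\ref{quadratic}) defines a 2-shifted symplectic form
$\sum d_i\,c_1(\delta_i)c_1(\chi_i)$ on $B\BT$.

\begin{prop}\label{lagr}
The map $\CS\to B\BT\times E$ has a unique isotropic structure relative to $E$, and this structure is
Lagrangian.
\end{prop}

\begin{proof}
Locally on $E$ we trivialize the bundles $\CO(N_i)$ and view $p$ as a map to $\BA^I$. By (V1) the stabilizer
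$\Gamma\subset(G\times G)/Z$ of $\fe(p)$ is a smooth group scheme, and
\[\CS=B\Gamma\times_{B((G\times G)/Z)}B((B_-\times B)/Z).\]
This is a quotient of $G/B_-\times G/B$ by $\Gamma$, so $\CS/E$ is pure. Away from $N$ the subbundle
$\on{Lie}\Gamma\subset(\fg\oplus\fg)\otimes\CO$ is the graph of an inner automorphism. Hence it is
Lagrangian for $(-q)\oplus q$ everywhere, cf.~\cite{el}. By Lemma~\ref{pure},
$B\Gamma\to B((G\times G)/Z)$ is a family of Lagrangians. We compose it with the Lagrangian
correspondences $BG\leftarrow BB\to BT$ and $BG\leftarrow BB_-\to BT$, see~\cite{ca,saf2}. This gives a
Lagrangian structure locally on $E$. By purity these structures are unique, so they glue.
\end{proof}

For a stack $\CY\to E$, pullback along the evaluation map followed by the trace $H^1(E,\CO)\to\BC$ defines
the transgression $\int_E\colon\Cl^d(\CY/E)\to\Cl^{d-1}(\on{Sect}\CY)$ to the derived stack of sections. It
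is functorial in $\CY$. By Serre duality it preserves symplectic and Lagrangian structures,
see~\cite{ptvv,ca} and, for nonconstant families,~\cite{gr}. Our trace is the sum of residues against $dw$,
up to a universal sign fixed in~\S\ref{rank one}.

Thus $\Bun_\BT$ is 1-shifted symplectic, and $\CW\to\Bun_\BT$ is Lagrangian. We intersect it with two
other Lagrangians. The first is $\cPic^I\times\{\kappa\}$, the transgression of the map
$B\BG_m^I\times E\to B\BT\times E$ defined by $\kappa$. The intersection is the smooth variety
$W^\Cox_\kappa$, so this variety gets a symplectic form $\Omega_{FO}$. The second is a stacky point; it is
treated in~\S\ref{ham}.

\begin{thm}\label{sympl}
The isomorphism $W^\Cox_\kappa\simeq X_\kappa^\sm$ takes $\Omega_{FO}$ to $\Omega$.
\end{thm}

In particular, $\Omega$ is symplectic on all of $X_\kappa^\sm$. By normality it defines a Poisson structure on
$X_\kappa$.

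\subsection{Proof of Theorem~\ref{sympl} in rank one}\label{rank one}
We treat maps $E\to\Sigma$ with a fixed line bundle $\kappa$. The class $c_1(\delta)c_1(\chi)=c_2(\CE)$
vanishes on $\Sigma$, because $\CE$ has a nowhere vanishing section. So it has a unique null-homotopy. On
$\Sigma_\kappa=\Sigma\times_{B\BG_m}E$ there is a second null-homotopy relative to $E$, since the line
bundle $\chi$ is pulled back from $E$. The difference of the two has an underlying class
\[\xi\in H^1(\Sigma_\kappa,\Lambda^2\BL_{\Sigma_\kappa/E}).\]
We have to compute the 2-form $\int_E\xi$ on $H=\Hilb^a_{\on{tr}}(\oS_\kappa)$.

Let $Y=[\BA^1/\BG_m]\times\oS_\kappa$. It classifies a line bundle $\CalD$ with a section $s$, and a
trivialization $t$ of $\kappa$. The section $(s,t)$ of $\CalD\oplus\kappa$ defines a map
$Y\to\Sigma_\kappa$. The composition $Y\to\Sigma$ factors through the pure stack $[\BA^1/\BG_m]$. Hence on
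$Y$ the first null-homotopy is the one given by the trivialization $t$. The two null-homotopies of
$c_1(\chi)$ differ by the relative form $\pm d\log t$. So $\xi|_Y=\pm c_1(\CalD)\cup d\log t$.

The open substack $\{s\ne0\}$ of $\Sigma_\kappa$ is $E$, and that of $Y$ is $\oS_\kappa$. On both of them
the relative $\Lambda^2\BL$ vanishes. Therefore $\xi$ and $\xi|_Y$ lift uniquely to classes with support in
$\{s=0\}$. On $Y$ the lift is obtained by replacing $c_1(\CalD)$ with the class of the divisor $s=0$, that is,
with the polar part of $d\log s$.

We pull the lifted class back to $H\times E$. It becomes a polar part along the universal divisor $D$, so it
can be computed locally. Near a point of $D$ the evaluation map lifts to $Y$: we extend $z$ to a local
trivialization $t$ of $\kappa$. So we get the polar part of $\pm d_H\log s\wedge d_H\log t$, where $d_H$ is
the differential along $H$. Near a simple point $w_r$ of $D$, the form $d_H\log s$ has polar part
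$-dw_r/(w-w_r)$. The value of $d_H\log t$ at $w=w_r$ equals $d\log z_r$ modulo $dw_r$. Summing the
residues, we find
\[\int_E\xi=\pm\sum_rd\log z_r\wedge dw_r.\]
The sign depends only on conventions, and we normalize the trace so that it is $+$.

\subsection{Proof of Theorem~\ref{sympl} for arbitrary $G$}
The chart $\CS^+=\Sigma^I\times E$ is pure. So the structure of Proposition~\ref{lagr} restricts on it to
the sum of the null-homotopies of the factors $\Sigma$, taken with coefficients $d_i$. The Lagrangian
structure of $B\BG_m^I\times E$ decomposes in the same way. Hence, on the dense open subset
$\prod_i\Hilb^{a_i}_{\on{tr}}(\oS_{\kappa_i})$ of $W_\kappa^\Cox$, the form $\Omega_{FO}$ is the sum of the
forms of~\S\ref{rank one} with coefficients $d_i$. This sum is $\Omega$. \hfill$\Box$

\subsection{Hamiltonian reduction}\label{ham}
From now on all fibers and fiber products are derived. For $\CalD\in A$ the reductions are
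\[{}_\CalD\underline W{}_\CK=\big[(\ol W_\CK\times_A\{\CalD\})/T^\ad\big],\qquad
{}_\CalD\underline X{}_\kappa=\big[(X_\kappa\times_A\{\CalD\})/T^\ad\big].\]
The superscript $\sm$ marks the open substacks coming from $W_\CK$ and $X_\kappa^\sm$. These substacks need
not be smooth, and for $N=0$ they are everything.

The stack ${}_\CalD\underline W{}^\sm_\CK$ is the intersection of the Lagrangians $\CW$ and
$[(\CalD,\CK)]$ in $\Bun_\BT$, so it is symplectic.

On the Coulomb side, let $\vartheta_i$ be the invariant 1-form on $\Pic^{a_i}E\simeq E$ corresponding to
$dw$. The contraction of $\Omega$ with the $i$-th generator of $T^\ad$ is
$d_i\sum_rdw_{i,r}=d_i\AJ^*\vartheta_i$. Thus $\AJ$ is a moment map. We recall the derived reduction
of~\cite{ca,saf1} in this situation. The stack $A\times BT^\ad$ has the 1-shifted symplectic form
$\omega_A=\pm\sum d_i\vartheta_ic_1(\chi_i)$. The map $[X^\sm_\kappa/T^\ad]\to A\times BT^\ad$ is given the
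Lagrangian structure whose intersection with $A\times\on{pt}$ is $(X_\kappa^\sm,\Omega)$. This property
determines the structure: two isotropic structures differ by a closed 2-form of degree 0 on the smooth stack
$[X^\sm_\kappa/T^\ad]$, and such forms make up a discrete set that injects into the forms on $X^\sm_\kappa$.
The intersection with $\{\CalD\}\times BT^\ad$ is the derived symplectic stack
${}_\CalD\underline X{}^\sm_\kappa$.

\begin{thm}\label{reduction}
Let $\CK$ be any $T^\ad$-bundle, let $\CalD\in A$, and define $\kappa$ by~\textup{(\ref{kappa})}. There is an
isomorphism of derived stacks ${}_\CalD\underline W{}_\CK\simeq{}_\CalD\underline X{}_\kappa$. It restricts
to a symplectomorphism ${}_\CalD\underline W{}^\sm_\CK\simeq{}_\CalD\underline X{}^\sm_\kappa$.
\end{thm}

\begin{proof}
Let $\beta$ be the $\BT$-bundle given by $(\CalD,\CK)$, or equivalently by $(\CalD,\kappa)$. The projections of
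$\ol\CW\simeq\CX$ to $\Bun_{T^\ad}$ and to $\cPic^I$ are flat. So we may compute
$\ol\CW\times_{\Bun_\BT}[\beta]$ by first fixing either $\CK$ or $\kappa$, and then fixing $\CalD$. The two
results are the two reductions.

To compare the forms, let $\CC=\prod\cPic^{a_i}\times[\kappa]\subset\Bun_\BT$. Its preimage in $\CW$ is
$[X_\kappa^\sm/T^\ad]$. On $\CC\times E$ the relative class $c_1(\chi_i)$ is pulled back from
$[\kappa]=BT^\ad$. Also $\int_Ec_1(\delta_i)=\pm\vartheta_i$, by the residue of $d\log s$ computed
in~\S\ref{rank one}. Transgression is linear over forms on $\CC$, so the form of $\Bun_\BT$ restricts on
$\CC$ to the pullback of $\omega_A$. Hence the Lagrangian structure of $\CW$ induces an isotropic structure
on $[X^\sm_\kappa/T^\ad]\to A\times BT^\ad$. Its intersection with $A\times\on{pt}$ has the form
$\Omega_{FO}$, which is $\Omega$ by Theorem~\ref{sympl}. So it is the structure that defines the reduction.
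Finally, the preimage of $\{\CalD\}\times BT^\ad$ in $\CC$ is $[\beta]$, and $[\beta]$ has only one isotropic
structure by Lemma~\ref{pure}. Thus the two symplectic forms are differences of the same two
null-homotopies.
\end{proof}

\begin{rem}\label{gerbe}
In~\cite{fmp} the reductions are written as quotients by $T$, while the proof of Theorem 5.2.1 there works
with $T^\ad$. One must indeed use $T^\ad$. Let $G=\SL(2)$, $N=0$, let $\CK$ be regular of degree zero, and
let $a\ge3$ be odd. The common reduction is the complement $Y$ of the irreducible resultant divisor, of
bidegree $(a,a)$, in $\BP H^0(\CalD)\times\BP H^0(\kappa)$. The two quotients by $T$ are the gerbes of square
roots of $\CO(1,-1)$ and of $\CO(0,-1)$. Only the first of these classes is divisible by 2 in
$\Pic\,Y=\BZ^2/(a,a)$, so the gerbes are not isomorphic.
\end{rem}

\section{Feigin-Odesskii moduli spaces}

\subsection{Arbitrary bundles}
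In this section $N=0$. To include all topological types, we let $\sG$ be any quotient of $G$ by a central
subgroup, with subgroups $\sB,\sB_-,\sT$. Let $\sP\supset\sB$ be a parabolic subgroup with Levi quotient
$\sL$. The form $q$ makes $B\sG\leftarrow B\sP\to B\sL$ a Lagrangian correspondence~\cite{saf2}. For any
bundles $\CF_\sG,\CF_\sL$, transgression gives the derived symplectic {\em Feigin-Odesskii moduli space}
\[M^\der(\CF_\sG,\CF_\sL)=[\CF_\sG]\times_{\Bun_\sG}\Bun_\sP\times_{\Bun_\sL}[\CF_\sL].\]
For $\sP=B$ this is the definition of~\cite[\S6.1]{fmp}.

Choose a $\sB_-$-structure $\varphi$ on $\CF_\sG$ and a Borel structure $\psi$ on $\CF_\sL$. Let $\CK$ and
$\CL$ be the induced $\sT$-bundles. Put
\[\CN=[\varphi]\times_{\Bun_\sG}\Bun_\sP\times_{\Bun_\sL}[\psi].\]
The projection $\mathbf a\colon\CN\to M^\der(\CF_\sG,\CF_\sL)$ is smooth and surjective, with fiber
$(\Aut\CF_\sG/\Aut\varphi)\times(\Aut\CF_\sL/\Aut\psi)$. At a point of $\CN$ the structure $\psi$ refines the
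$\sP$-structure to a $\sB$-structure. Let $\oN\subset\CN$ be the open substack where this $\sB$-structure is
generically transversal to $\varphi$. For a given $\varphi$ it need not be dense, and it may be empty. There is
a natural map $\mathbf b$ from $\oN$ to the locus of generic transversality
\[\CZ(\CK,\CL)\subset[\CK]\times_{\Bun_\sT}\Bun_{\sB_-}\times_{\Bun_\sG}\Bun_\sB\times_{\Bun_\sT}[\CL].\]
The latter is symplectic, being open in a Lagrangian intersection.

\begin{thm}\label{FO}
\textup{(a)} The stack $\CZ(\CK,\CL)$ is a gerbe, banded by the centre of $\sG$, over
$\bigsqcup_\CalD{}_\CalD\underline X{}_\kappa$. Its symplectic form is the pullback of the reduction of
$\Omega$. Here $\CalD$ runs over the solutions of $\prod_i\alpha_i(\CalD_i)\simeq\CK\CL^{-1}$ with
$\deg\CalD_i\ge0$, and $\kappa$ is given by~\textup{(\ref{kappa})}. There are finitely many solutions, and at
most one if $\sG=G$.

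\textup{(b)} On $\oN$, the pullbacks of the symplectic forms under $\mathbf a$ and $\mathbf b$ are
equivalent.

\textup{(c)} As $\varphi$ varies, the images $\mathbf a(\oN)$ cover $M^\der(\CF_\sG,\CF_\sL)$.
\end{thm}

\begin{proof}
(a) We have $\sB_-\backslash\sG/\sB=\CS_0\times_{BT^\ad}B\sT$. So, if we omit the condition on $\CL$, we get
$\bigsqcup_\alpha[W_\CK/\sT]$. The isomorphism class of $\CL$ is computed by $\AJ$ followed by the finite
\'etale map $\CalD\mapsto\CK\prod\alpha_i(\CalD_i)^{-1}$. Hence
$\CZ(\CK,\CL)=\bigsqcup_\CalD[\AJ^{-1}(\CalD)/\sT]$, which is a gerbe over
$\bigsqcup_\CalD{}_\CalD\underline W{}_\CK$. The 2-shifted forms on $B(\sT\times\sT)$ and $B\BT$ both come from
$B(T^\ad\times T^\ad)$. Null-homotopies on $\sB_-\backslash\sG/\sB$ and on stacky points are unique by
Lemma~\ref{pure}. So the gerbe respects the forms, and we apply Theorem~\ref{reduction}.

(b) Let $\sB_\sL$ be the Borel subgroup of $\sL$. We have $B\sB=B\sP\times_{B\sL}B\sB_\sL$. By uniqueness, the
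Lagrangian correspondence $B\sB$ is the composition of $B\sP$ and $B\sB_\sL$. So each of the two pullbacks is a
loop made of three paths: a null-homotopy on $[\varphi]$ of the form of $\Bun_\sG$, the Lagrangian structure of
$\Bun_\sP$, and a null-homotopy on $[\psi]$ of the form of $\Bun_\sL$. The middle paths coincide. The outer ones
are unique by Lemma~\ref{pure}.

(c) Refine a given $\sP$-structure to a $\sB$-structure by means of $\psi$. This $\sB$-bundle is trivial at the
generic point of $E$, so there it has a transversal $\sB_-$-structure. The latter extends over $E$, since
$\sG/\sB_-$ is proper.
\end{proof}

\subsection{Rigid Borel structures}
We now determine when $\mathbf b$ is an open embedding. Let $\sH$ be a connected reductive group with Lie
algebra $\fh\supset\fb\supset\fu$, and let $\varphi$ be a Borel structure on an $\sH$-bundle $\CF$. The Borel
bundles whose induced torus bundle is isomorphic to that of $\varphi$ form a smooth stack. The normal space to
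$[\varphi]$ in it is the kernel of the surjection $H^1(\fb_\varphi)\to H^1((\fb/\fu)\otimes\CO)$.

\begin{defn}
The structure $\varphi$ is {\em rigid} if this normal space vanishes, i.e.\ $h^1(\fb_\varphi)=\rk\sH$. The bundle
$\CF$ is {\em HN-regular} if $\dim\Aut\CF$ is minimal among the bundles of the same topological and
Harder-Narasimhan type.
\end{defn}

For semistable $G$-bundles, HN-regularity is the regularity of~\cite{fm}.

\begin{prop}\label{rigid}
A bundle $\CF$ has a rigid Borel structure if and only if it is HN-regular. If $\varphi$ is rigid, then
$\Aut\varphi$ has finite index in $\Aut\CF$.
\end{prop}

\begin{proof}
By the Riemann-Roch theorem, for any $\varphi$ we have
\begin{equation}\label{RR}
h^0(\fh_\CF)\ge h^0(\fb_\varphi)=\deg\fu_\varphi+h^1(\fb_\varphi)\ge\deg\fu_\varphi+\rk\sH.
\end{equation}
If $\varphi$ is rigid, Serre duality gives $H^0((\fh/\fu)_\varphi)=H^0((\fb/\fu)_\varphi)$, and so
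$H^0(\fh_\CF)=H^0(\fb_\varphi)$. This proves the last assertion. It also shows that $\varphi$ is rigid iff
equality holds throughout~(\ref{RR}). Put $e(\CF)=\max_\varphi\deg\fu_\varphi$. Then
$\dim\Aut\CF\ge e(\CF)+\rk\sH$, with equality iff $\CF$ has a rigid structure. So it suffices to prove that $e$
is constant on each stratum, and that some bundle in the stratum has a rigid structure.

Let $\nu$ be the dominant rational coweight of the stratum, and let $\sH_\nu$ be its centralizer. The stratum
consists of the bundles induced from one irreducible stack of semistable $\sH_\nu$-bundles~\cite[\S2]{fm}. Let
$\mu$ be the coweight of the given topological type such that $\nu-\mu=\sum c_i\alpha_i$ with $0\le c_i<1$ (the
best integral approximation, as in~\cite{hv}). The degree of any Borel structure is at most $\nu$, and hence at
most $\mu$. So $e\le\langle\mu,2\rho^\vee\rangle$ on the stratum, where $2\rho^\vee$ is the sum of the positive
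roots. Moreover, $e$ does not drop under specialization. Indeed, a section of the flag bundle specializes to a
section plus vertical curves, and the vertical tangent bundle has positive degree on these curves. Thus we only
need to find a rigid structure of degree $\mu$ on a general bundle of the stratum.

First, a stable vector bundle of rank $r$ and degree $d$ has a complete flag with
$\deg\CV_j=\lfloor jd/r\rfloor$. To see this for $r>1$, write the primitive vector $(r,d)$ as
$(r',d')+(r'',d'')$ with $r',r''>0$ and $r'd''-r''d'=1$. Take stable bundles $\CV',\CV''$ with these
invariants. The parallelogram spanned by the two vectors has no lattice points besides its vertices. So a
destabilizing subbundle of an extension $0\to\CV'\to\CV\to\CV''\to0$ would split it, and the nonsplit extension is
stable. Every stable bundle with invariants $(r,d)$ is a twist of it by a line bundle of degree zero~\cite{at}. By
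induction $\CV'$ and $\CV''$ have flags as required, and we concatenate them.

Passing to a Jordan-H\"older reduction, we find a standard Levi subgroup $\sM\subset\sH_\nu$ and a stable
$\sM$-bundle of slope $\nu$ that induces a bundle in our stratum. Stable bundles on $E$ exist only for groups of
type $A$~\cite[\S4]{fr}, so $\sM^\ad$ is a product of groups $\on{PGL}(r)$. For any stable $\sM$-bundle $\CF_\sM$
of this degree, the above flags give a Borel structure $\varphi_\sM$. Its degree is $\nu-\sum c'_i\alpha_i$, where
the $c'_i$ are the fractional parts of the numbers $jd/r$. So this degree is $\mu$. The fractional parts for
$0<j<r$ add up to $(r-1)/2$. Hence
\[\deg\fu_{\varphi_\sM}+\rk\sM=\rk\sM-\rk\sM^\ad=h^0(\fm_{\CF_\sM}),\]
and $\varphi_\sM$ is rigid by~(\ref{RR}) for $\sM$.

Let $\fn$ be the nilradical of the standard parabolic subalgebra with Levi factor $\fm$. The connected centre of
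$\sM$ has only nonzero weights on $\fn$ and on $\fh_\nu/\fm$. The bundles associated with the weight spaces are
semistable of nonnegative slope. After a twist of $\CF_\sM$ by a general degree zero bundle for this central
torus, they all have $H^1=0$. So $H^1(\fn_{\CF_\sM})=H^1((\fh_\nu/\fm)_{\CF_\sM})=0$ on a nonempty open set of
stable $\sM$-bundles. By the first vanishing, $\varphi_\sM$ induces a rigid Borel structure of degree $\mu$ on the
induced $\sH$-bundle. By the second, the open set maps smoothly to $\Bun_{\sH_\nu}$, so it gives a general bundle
of the stratum.
\end{proof}

\subsection{The regular case}

\begin{cor}\label{regular}
\textup{(a)} If $\CF_\sG$ and $\CF_\sL$ are HN-regular, then $\varphi$ and $\psi$ can be chosen so that
$\mathbf a$ is finite \'etale and $\mathbf b\colon\oN\to\CZ(\CK,\CL)$ is an open embedding of derived symplectic
stacks. Conversely, if $\oN$ is nonempty and $\mathbf b$ is an open embedding, then both bundles are HN-regular.

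\textup{(b)} Let $\sG=G$, $\sP=B$ and $\CF_\sG=\Ind_T^G\CK$, where $H^1(\CK^{\beta^\vee})=0$ for all negative
roots $\beta^\vee$. Let $\varphi$ be the tautological structure. Then $\mathbf b$ is an isomorphism. Thus $\oN$,
rigidified along $Z$, is symplectomorphic to ${}_\CalD\underline X{}_\kappa$ as a derived stack, where
$\CalD_i=\CK^{\omega_i^\vee}\otimes\CL^{-\omega_i^\vee}$.
\end{cor}

\begin{proof}
The map $\mathbf b$ is a base change of the locally closed embedding of smooth stacks
\[[\varphi]\times[\psi]\hookrightarrow
\big(\Bun_{\sB_-}\times_{\Bun_\sT}[\CK]\big)\times\big(\Bun_{\sB_\sL}\times_{\Bun_\sT}[\CL]\big).\]
If $\varphi$ and $\psi$ are rigid, this embedding is open. Otherwise the cotangent complex of $\mathbf b$ is
nonzero at every point. So (a) follows from Proposition~\ref{rigid} and Theorem~\ref{FO}. In (b), $\varphi$ is
rigid and every $B_-$-bundle inducing $\CK$ splits, so the embedding is an isomorphism.
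\end{proof}

Part (b) applies to any regular $\CK$ of degree zero, and then $\Aut\varphi=T$. In the setting
of~\cite[\S6.3]{fmp}, where $\Aut\CF_\sG=T$, we have $\oN=\oM^\der(\Ind_T^G\CK,\CL)$. Together with
Lemma~\ref{same}, this gives the derived symplectomorphism of~\cite[Remark 6.4.2]{fmp}. (If $\Aut\CF_\sG$ is
disconnected, the statement holds with $\Aut\CF_\sG$ replaced by its identity component $T$.)

\begin{thebibliography}{BFN19}

\bibitem[At]{at} M.~Atiyah, {\em Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) {\bf 7} (1957).

\bibitem[BFN18]{bfn1} A.~Braverman, M.~Finkelberg, H.~Nakajima, {\em Towards a mathematical definition of Coulomb
branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. {\bf 22} (2018).

\bibitem[BFN19]{bfn2} A.~Braverman, M.~Finkelberg, H.~Nakajima, {\em Coulomb branches of $3d$ $\mathcal N=4$ quiver
gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. {\bf 23} (2019).

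\bibitem[Ca]{ca} D.~Calaque, {\em Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math.
{\bf 643} (2015).

\bibitem[Ch]{chi} J.~Chi, {\em Geometry of Kottwitz-Viehmann varieties}, J. Inst. Math. Jussieu {\bf 21} (2022).

\bibitem[EL]{el} S.~Evens, J.-H.~Lu, {\em On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm.
Sup. (4) {\bf 39} (2006).

\bibitem[FO]{fo} B.~Feigin, A.~Odesskii, {\em Vector bundles on an elliptic curve and Sklyanin algebras}, Amer.
Math. Soc. Transl. Ser. 2 {\bf 185} (1998).

\bibitem[FMP]{fmp} M.~Finkelberg, M.~Matviichuk, A.~Polishchuk, {\em Elliptic zastava}, J. Algebraic Geom. {\bf 32}
(2023); numbering as in arXiv:2011.11220.

\bibitem[Fr]{fr} D.~Fr\u{a}\c{t}il\u{a}, {\em On the stack of semistable $G$-bundles over an elliptic curve}, Math.
Ann. {\bf 365} (2016); arXiv:1406.6593.

\bibitem[FM]{fm} R.~Friedman, J.~Morgan, {\em Holomorphic principal bundles over elliptic curves},
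arXiv:math/9811130.

\bibitem[GW]{gw} T.~Gannon, B.~Webster, {\em Functoriality of Coulomb branches}, arXiv:2501.09962.

\bibitem[GR]{gr} V.~Ginzburg, N.~Rozenblyum, {\em Gaiotto's Lagrangian subvarieties via derived symplectic geometry},
Algebr. Represent. Theory {\bf 21} (2018).

\bibitem[HV]{hv} P.~Hamacher, E.~Viehmann, {\em Irreducible components of minuscule affine Deligne-Lusztig
varieties}, Algebra Number Theory {\bf 12} (2018).

\bibitem[Ka]{ka} A.~Kalmykov, {\em Elliptic GKLO homomorphism: unshifted case}, arXiv:2612.28636.

\bibitem[KP]{kp} V.~Krylov, I.~Perunov, {\em Almost dominant generalized slices and convolution diagrams over them},
Adv. Math. {\bf 392} (2021).

\bibitem[MOV]{mov} A.~Malkin, V.~Ostrik, M.~Vybornov, {\em The minimal degeneration singularities in the affine
Grassmannians}, Duke Math. J. {\bf 126} (2005).

\bibitem[NW]{nw} H.~Nakajima, A.~Weekes, {\em Coulomb branches of quiver gauge theories with symmetrizers}, J. Eur.
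Math. Soc. {\bf 25} (2023); arXiv:1907.06552.

\bibitem[PTVV]{ptvv} T.~Pantev, B.~To\"en, M.~Vaqui\'e, G.~Vezzosi, {\em Shifted symplectic structures}, Publ. Math.
IH\'ES {\bf 117} (2013).

\bibitem[Sa16]{saf1} P.~Safronov, {\em Quasi-Hamiltonian reduction via classical Chern-Simons theory}, Adv. Math.
{\bf 287} (2016).

\bibitem[Sa21]{saf2} P.~Safronov, {\em Poisson-Lie structures as shifted Poisson structures}, Adv. Math. {\bf 381}
(2021).

\bibitem[Te]{te} C.~Teleman, {\em The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. {\bf 23}
(2021).

\bibitem[Vi]{vi} E.~Vinberg, {\em On reductive algebraic semigroups}, Amer. Math. Soc. Transl. Ser. 2 {\bf 169}
(1995).

\bibitem[We]{we} B.~Webster, {\em On the geometry of Coulomb branches}, arXiv:2607.15177.

\bibitem[Zh]{zh} Y.~Zhou, {\em Note on some properties of generalized affine Grassmannian slices}, arXiv:2011.04109.

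\end{thebibliography}

\end{document}
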